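# Cluster Tilting for Noncommutative Isolated Hypersurface Singularities in All Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study cluster tilting modules over noncommutative isolated hypersurface singularities. Chen, Li, and Wu proved that an isolated quadric of dimension $d$ with a graded $(d-1)$-cluster tilting module exists exactly when $d=2^k+1$. We determine the whole range: an isolated quadric of dimension $d\geq 2$ with a graded $m$-cluster tilting module exists if and only if $m$ divides $2^d$. We then show that the restriction on $d$ is special to quadrics. For every $d\geq2$, we construct a weighted homogeneous noncommutative isolated hypersurface singularity of dimension $d$ that has a noncommutative resolution. For $d=4$, the first dimension excluded for quadrics, we also construct a cubic with this property in a quantum polynomial algebra. All the constructions rest on a Knörrer periodicity theorem for graded Clifford algebras.

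## 1. Introduction

Noncommutative crepant resolutions [VdB04] of a Gorenstein isolated singularity of dimension $d$ are closely tied to its $(d-1)$-cluster tilting modules [Iya07]. For commutative hypersurfaces they occur only in low dimension. By results of Dao [Dao10] and of Špenko and Van den Bergh [ŠV17, App. E of the arXiv version], an isolated hypersurface singularity of dimension at least $4$ has no such resolution.

Li, Shen, and Wu [LSW26] defined noncommutative resolutions of Artin–Schelter Gorenstein isolated singularities, and identified them with the endomorphism algebras of graded $(d-1)$-cluster tilting modules. Building on the theory of noncommutative quadrics in [SV13, MU22], Chen, Li, and Wu found that the commutative obstruction can fail in this setting. They proved that a noncommutative isolated quadric of dimension $d\ge2$ with a graded $(d-1)$-cluster tilting module exists if and only if $d=2^k+1$ for some $k\ge0$ [CLW26, Thm. 4.12].

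We fix an algebraically closed field $\Bbbk$ of characteristic different from $2$. Our hypersurfaces have the form $A=S/(f)$, where $S$ is a noetherian connected graded AS-regular algebra and $f$ is homogeneous, normal, and regular. The words *quadric* and *cubic* mean that $S$ is a quantum polynomial algebra and that $\deg f=2$ or $3$, respectively.

In Section 4, we first extend the theorem of Chen, Li, and Wu to all cluster tilting indices.

**Theorem 1.1** (Theorem 4.4). *Let $d\geq2$ and $m\geq1$. A noncommutative isolated quadric hypersurface singularity of dimension $d$ with a graded $m$-cluster tilting module exists if and only if $m$ divides $2^d$. For each $d$, a single algebra realizes all these values of $m$.*

Their theorem is the case $m=d-1$. Necessity follows from their counting argument, and the new part is existence. In their examples the syzygy functor has period $d-1$ up to degree shift. In ours it has period $2^d$, the largest possible.

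Next we remove the restriction on the dimension by allowing weighted homogeneous equations.

**Theorem 1.2** (Theorem 4.5). *For all $d>m\geq1$, there is a noncommutative isolated hypersurface singularity of dimension $d$ with a graded $m$-cluster tilting module. In particular, in every dimension $d\geq 2$ there is one that has a noncommutative resolution.*

The algebras $S$ in Theorem 1.2 are quantum polynomial algebras whose generators have been given positive weights. In Section 5, we show that the condition $d=2^k+1$ also fails without weights.

**Theorem 1.3** (Theorem 5.4). *Let $\Bbbk=\mathbb C$. A graded twist of*
$$\Bbbk_{-1}[x_1,x_2][u_1,u_2,v]\big/\big(u_1x_1^2+u_2x_2^2-u_1^3-u_2^3-v^3\big)$$
*is a noncommutative isolated cubic hypersurface singularity of dimension $4$ that has a noncommutative resolution.*

We do not know whether weights can be avoided in the remaining dimensions, namely those $d\geq6$ that are not of the form $2^k+1$.

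The common tool is Theorem 3.3. It identifies the stable category of a hypersurface over a graded Clifford algebra with that of a commutative double cover. For the cubic above, the double cover is the cone over a del Pezzo surface of degree one, and the cluster tilting module comes from five roots of $E_8$.

Earlier noncommutative forms of Knörrer periodicity [Knö87] treat double branched covers and tensor products of quadrics [MU22, HMY21]. Our functor is a relative version of the Koszul duality used in [BEH87, SV13]; see also [Tu14, Goe26]. Clifford quadrics are studied in [HM24]. We take the idea of producing cluster tilting modules by graded twists from [MUW26, CLW26]. The use of cluster tilting subcategories that are stable under an autoequivalence follows Darpö and Iyama [DI20].

## 2. Preliminaries

Modules are right modules, and $\otimes$ means $\otimes_\Bbbk$. For a noetherian connected graded algebra $A$, we write $\operatorname{Gr}(A)$ and $\operatorname{gr}(A)$ for the categories of all graded modules and of finitely generated ones. Their quotients by the torsion modules are $\operatorname{QGr}(A)$ and $\operatorname{qgr}(A)$, with quotient functor $\pi$. We put $M(j)_i=M_{i+j}$ and
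$$\underline{\operatorname{Ext}}^i_A(M,N)=\bigoplus_j\operatorname{Ext}^i_{\operatorname{Gr}(A)}(M,N(j)).$$
For a graded automorphism $\tau$, the module $M^\tau$ is $M$ with each $z\in A$ acting as $\tau(z)$.

If $A$ is AS-Gorenstein, then $\operatorname{CM}(A)$ consists of the $M\in\operatorname{gr}(A)$ with $\underline{\operatorname{Ext}}^i_A(M,A)=0$ for $i>0$. Its stable category $\underline{\operatorname{CM}}(A)$ is triangulated, with $[1]=\Omega^{-1}$. It is equivalent to the graded singularity category [Buc21], so every finitely generated graded module defines an object of it. Unadorned $\operatorname{Hom}$ refers to the triangulated category under discussion.

### 2.1. Noncommutative hypersurface singularities

A *quantum polynomial algebra* of dimension $n$ is a noetherian AS-regular algebra of dimension $n$ with Hilbert series $(1-t)^{-n}$.

**Definition 2.1.** Let $S$ be a noetherian connected graded AS-regular algebra of dimension $d+1$, and let $f\in S_e$ be normal and regular, where $e>0$. If $A=S/(f)$ has infinite global dimension, we call it a *noncommutative hypersurface singularity of dimension $d$*. It is *isolated* if $\operatorname{qgr}(A)$ has finite global dimension.

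The algebra $A$ is AS-Gorenstein of dimension $d$. If $f$ is central, taking cokernels identifies the homotopy category of graded matrix factorizations of $f$ with $\underline{\operatorname{CM}}(A)$ [Eis80, CCKM16]. In particular,
$$[2]\cong(e).\tag{2.1}$$
If $A$ is commutative and isolated, with Gorenstein parameter $l$, then $\underline{\operatorname{CM}}(A)$ has the Serre functor (see [IT13])
$$\nu=(-l)[d-1].\tag{2.2}$$

**Definition 2.2.** For $M\in\operatorname{CM}(A)$, let $\operatorname{add}(M)$ consist of the summands of finite sums of degree shifts of $M$. We call $M$ a *graded $m$-cluster tilting module* if
$$\begin{aligned}\operatorname{add}(M)&=\{X\in\operatorname{CM}(A)\mid\underline{\operatorname{Ext}}^i_A(M,X)=0\text{ for }0<i<m\}\\&=\{X\in\operatorname{CM}(A)\mid\underline{\operatorname{Ext}}^i_A(X,M)=0\text{ for }0<i<m\}.\end{aligned}$$

A *noncommutative resolution* of $A$ is a noetherian algebra $B=\underline{\operatorname{End}}_A(M)$ of global dimension $d$, where $M$ is a Cohen–Macaulay generator and $B_B$ is Cohen–Macaulay.

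**Theorem 2.3** ([LSW26, Thm. 6.6]). *Let $M$ be a Cohen–Macaulay generator over an AS-Gorenstein isolated singularity $A$ of dimension $d\geq2$. Then $M$ is graded $(d-1)$-cluster tilting exactly when $\underline{\operatorname{End}}_A(M)$ is a noncommutative resolution.*

### 2.2. Cluster tilting subcategories and twists

A functorially finite subcategory $\mathcal U$ of a triangulated category is *$m$-cluster tilting* if
$$\mathcal U=\{X\mid\operatorname{Hom}(\mathcal U,X[i])=0\text{ for }0<i<m\}=\{X\mid\operatorname{Hom}(X,\mathcal U[i])=0\text{ for }0<i<m\}.$$
For a Serre functor $\nu$, put $\nu_m=\nu\circ[-m]$.

Suppose that $P$ is the sum of a full strong exceptional sequence in $\underline{\operatorname{CM}}(A)$. Then $\Lambda=\operatorname{End}(P)$ has finite global dimension, and there is an equivalence $\underline{\operatorname{CM}}(A)\simeq\mathrm D^{\mathrm b}(\operatorname{mod}\Lambda)$ sending $P$ to $\Lambda$.

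**Theorem 2.4** ([Iya11, Thm. 1.23]; see also [DI20]). *In this situation, assume that $\operatorname{gl.dim}\Lambda\leq m$ and that $\operatorname{Hom}(P,\nu_m^{-i}P)=0$ for $i\gg0$. Then the additive closure of $\{\nu_m^iP\mid i\in\mathbb Z\}$ is $m$-cluster tilting. Both assumptions hold if $\operatorname{gl.dim}\Lambda<m$.*

The twist $A_\tau$ of $A$ by a graded automorphism $\tau$ has the product $z*z'=z\tau^{\deg z}(z')$. The twist $M_\tau$ of a module is defined by the same formula.

**Lemma 2.5.** *Let $A=S/(f)$ be a noncommutative isolated hypersurface singularity, and let $\tau$ be a graded automorphism of $S$ fixing $f$. Put $T=(-)^\tau(1)$.*

1. *$A_\tau=S_\tau/(f)$ is a noncommutative isolated hypersurface singularity of the same dimension. It is a quadric or a cubic if $A$ is.*
2. *If $X\in\operatorname{CM}(A)$ and the additive closure of $\{T^iX\mid i\in\mathbb Z\}$ is $m$-cluster tilting in $\underline{\operatorname{CM}}(A)$, then $A_\tau\oplus X_\tau$ is a graded $m$-cluster tilting $A_\tau$-module.*

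*Proof.* By [Zha96], twisting preserves Hilbert series and the class of noetherian AS-regular algebras of a given dimension. It gives an equivalence $\operatorname{gr}(A)\simeq\operatorname{gr}(A_\tau)$ that preserves free modules and finite-dimensional modules. Hence it identifies the categories $\operatorname{qgr}$, and also the categories $\underline{\operatorname{CM}}$. Since $\tau(f)=f$, the element $f$ remains normal and regular and generates the same ideal. This proves (1).

The definitions give $M_\tau(1)=(TM)_\tau$. So the equivalence carries $T$ to the degree shift, and (2) follows. ∎

### 2.3. Graded Clifford algebras

Let $q_1,\dots,q_n$ be a regular sequence of quadratic forms in $\Bbbk[\xi]=\Bbbk[\xi_1,\dots,\xi_n]$. Its *graded Clifford algebra* $Q$ has generators $x_1,\dots,x_n$ of degree $1$ and central generators $t_1,\dots,t_n$ of degree $2$. The relations are the coefficients of the identity
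$$\delta^2=\sum_jq_j\otimes t_j\quad\text{in }\Bbbk[\xi]\otimes Q,\qquad\text{where }\delta=\sum_i\xi_i\otimes x_i.\tag{2.3}$$

**Proposition 2.6** ([AL85, LeB95]; see also [HM24]). *The algebra $Q$ is a domain and a quantum polynomial algebra of dimension $n$. It is finite and free over the polynomial ring $\Bbbk[t_1,\dots,t_n]$. Its Koszul dual is $Q^!=\Bbbk[\xi]/(q_1,\dots,q_n)$.*

The artinian complete intersection $Q^!$ is self-injective, with socle $Q^!_n\cong\Bbbk$. Let $U$ and $U'$ be finite-dimensional $Q^!$-modules. The Koszul bimodule resolution of $Q^!$ shows that $\operatorname{Ext}^\bullet_{Q^!}(U,U')$ is the cohomology of $\operatorname{Hom}_\Bbbk(U,U')\otimes Q_\bullet$ with the differential
$$h\otimes z\longmapsto\sum_i\xi_ih\otimes x_iz-(-1)^r\sum_ih\xi_i\otimes zx_i\qquad(z\in Q_r).\tag{2.4}$$

## 3. Knörrer periodicity for graded Clifford algebras

In this section, we fix $Q$ as in Section 2.3 and a commutative polynomial ring $R$ on finitely many generators of positive degree. We allow $R=\Bbbk$. Choose integers $a\geq1$ and $b\geq0$, and put $e=2a+b$. Choose $g\in R_e$ and $u_1,\dots,u_n\in R_b$, with the $u_j$ not all zero. Define
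$$S=R\otimes Q,\qquad f=\sum_ju_jt_j-g,\qquad A=S/(f),$$
where each $x_i$ is now given degree $a$. We still write $Q_r$ for the span of the words of length $r$ in the $x_i$. The algebra $S$ is a noetherian AS-regular domain of dimension $d+1=n+\dim R$, and $f$ is central and regular of degree $e$.

On the commutative side, define
$$E=R[\xi]/(q_1-u_1,\dots,q_n-u_n),\qquad\Gamma=E[y]/(y^2-g).$$
*We assume that $E$ is a regular ring.* Since $\Bbbk[\xi]$ is graded free over $\Bbbk[q_1,\dots,q_n]$, the ring $E$ is finite and free over $R$. Its filtration $E_{\leq i}$ by degree in $\xi$ has associated graded ring $R\otimes Q^!$.

Let $L=(\mathbb Z\oplus\mathbb Z\epsilon)/(2\epsilon-b)$, a group containing $\mathbb Z$ with index $2$. We grade $\Gamma$ by $L$, with $\deg\xi_i=\epsilon$ and $\deg y=c:=a+\epsilon$. Thus $2c=e$. Let $\operatorname{CM}^L(\Gamma)$ be the Frobenius category of finitely generated $L$-graded $\Gamma$-modules that are projective over $E$.

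By a *factorization* we mean a finitely generated $L$-graded $S$-module $G$ with an endomorphism $\partial$ of degree $c$ such that $\partial^2=f$. The two cosets of $\mathbb Z$ in $L$ split $G$ into two graded $S$-modules, which $\partial$ interchanges. So the factorizations that are free over $S$ are the usual graded matrix factorizations of $f$.

For factorizations $G$ and $G'$, let $\mathcal H^j(G,G')$ be the space of $S$-linear maps $G\to G'$ of degree $jc$. These spaces form a complex with differential
$$Dh=\partial h-(-1)^jh\partial.$$
If $G$ and $G'$ are free, with cokernels $M,M'\in\operatorname{CM}(A)$, then $H^j\mathcal H(G,G')=\operatorname{Hom}(M,M'[j])$.

Let $X$ be a finitely generated $L$-graded $\Gamma$-module. Let $\kappa$ act on $X$ by $1$ in the degrees belonging to $\mathbb Z$, and by $-1$ in the other degrees. The operator $\phi=y\kappa$ anticommutes with each $\xi_i$, and $\phi^2=-g$. Regard $X\otimes Q$ as a right $S$-module, and let $\delta$ act on it with each $x_i$ multiplying on the left. By (2.3),
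$$(\delta+\phi)^2=\sum_ju_jt_j-g=f.$$
Hence $F(X)=(X\otimes Q,\delta+\phi)$ is a factorization. The functor $F$ is exact, and $F(X)$ is free if $X\in\operatorname{CM}^L(\Gamma)$. Taking cokernels gives an exact functor
$$\Phi\colon\operatorname{CM}^L(\Gamma)\to\operatorname{CM}(A),$$
which commutes with the shift $(1)$.

Call a graded automorphism $\tau$ of $S$ *admissible* if it preserves $R$ and $Q_1$ and fixes $f$.

**Lemma 3.1.** *Let $\tau$ be admissible, and let it act on the $\xi_i$ by the contragredient of its action on the $x_i$. Then $\tau$ induces an automorphism of $\Gamma$ fixing $y$, and $\Phi(X^\tau)\cong\Phi(X)^\tau$.*

*Proof.* The automorphism $\tau$ of $R[\xi]\otimes Q$ fixes $\delta$, $g$, and $\sum_j u_jt_j$. By (2.3), it fixes $\sum_j(q_j-u_j)\otimes t_j$. Since the $t_j$ are linearly independent, it preserves the span of the $q_j-u_j$, and so acts on $\Gamma$. As $\tau$ fixes $\delta$, the map $1\otimes\tau$ is an isomorphism $F(X^\tau)\to F(X)^\tau$. ∎

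Full faithfulness will follow from a relative form of (2.4).

**Lemma 3.2.** *Let $X$ and $X'$ be finitely generated projective $E$-modules, and let $\omega=\pm1$. The complex $\operatorname{Hom}_R(X,X')\otimes Q_\bullet$, with differential $h\mapsto\delta h-\omega(-1)^rh\delta$ on its $r$-th term, is exact at every $r>0$.*

*Proof.* The differential squares to zero because $\delta^2=\sum_j u_jt_j$ commutes with $h$. Twisting $X$ by $\xi\mapsto-\xi$ changes the sign of $\omega$, so we may take $\omega=1$. By additivity, we may take $X=X'=E$.

Filter the complex by placing $h\otimes z$, with $z\in Q_r$, in level $p$ if $h(E_{\leq i})\subseteq E_{\leq i+p+r}$ for all $i$. This filtration is finite on each term. The filtration of $E$ splits over $R$, so the associated graded complex is $R$ tensored with (2.4) for $U=U'=Q^!$. That complex is exact at every $r>0$, because $\operatorname{Ext}^r_{Q^!}(Q^!,Q^!)=0$. ∎

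**Theorem 3.3.** *Keep the notation above.*

1. *$\Phi$ induces a fully faithful triangle functor $\underline{\operatorname{CM}}^L(\Gamma)\to\underline{\operatorname{CM}}(A)$.*
2. *If $\underline{\operatorname{CM}}^L(\Gamma)$ has a full exceptional sequence, then this functor is an equivalence, and $\operatorname{qgr}(A)$ has finite global dimension.*

*Proof.* (1) Let $X,X'\in\operatorname{CM}^L(\Gamma)$ and put $\mathcal H=\mathcal H(FX,FX')$. Then $\mathcal H^j$ is the part of degree $jc$ in
$$\bigoplus_{r\geq0}\operatorname{Hom}_R(X,X')\otimes Q_r.$$
Write $D=D_\delta+D_\phi$, according to $\partial=\delta+\phi$. The two summands anticommute. The first raises $r$ by one, and the second preserves $r$. Hence the kernel of $D_\delta$ on the part $r=0$ is a subcomplex $\mathcal K$. It consists of the $h\in\operatorname{Hom}_R(X,X')_{jc}$ with $\xi_ih=(-1)^jh\xi_i$ for all $i$.

We claim that $\mathcal H/\mathcal K$ is acyclic. Suppose that $Dh\in\mathcal K$, and let $h_r$ be the nonzero component of $h$ with $r$ largest. Then $D_\delta h_r=0$. If $r=0$, this says that $h\in\mathcal K$. If $r>0$, Lemma 3.2 gives $h_r=D_\delta h'$ with $h'$ in the part $r-1$. The element $h-Dh'$ then has components only in the parts below $r$, and the claim follows by induction.

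It remains to compute $H^0\mathcal K$. The $0$-cocycles are the degree-zero $\Gamma$-linear maps $X\to X'$. The elements of $\mathcal K^{-1}$ are the maps $\kappa\beta$, where $\beta$ is $E$-linear of degree $-c$, and
$$D(\kappa\beta)=y\beta+\beta y.$$
On the other hand, a map $X\to X'$ factors through a projective exactly when it factors through the surjection $X'\otimes_E\Gamma\to X'$. The $\Gamma$-linear maps $X\to X'\otimes_E\Gamma$ of degree zero are
$$w\longmapsto\beta(w)\otimes y+\beta(yw)\otimes1,$$
with $\beta$ as above. Their composites with the surjection are the maps $y\beta+\beta y$.

Thus $\Phi$ induces an isomorphism $\operatorname{Hom}(X,X')=H^0\mathcal K\cong H^0\mathcal H$. In particular, it sends projectives to projectives. Being exact, it induces a triangle functor.

(2) *The image is admissible.* The algebra $A$ is finite over the central polynomial ring $Z=R[t_1,\dots,t_n]$. Denote the homogeneous variables of $Z$ by $z_0,\dots,z_d$. For $M,N\in\underline{\operatorname{CM}}(A)$, the $Z$-module
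$$\mathcal E(M,N)=\bigoplus_j\operatorname{Hom}(M,N(j))$$
is finitely generated. If $M$ is exceptional, then by (2.1) the morphism $z_i^e\colon M\to M[2\deg z_i]$ is zero. So $\mathcal E(M,N)$ and $\mathcal E(N,M)$ are finite-dimensional for every $N$.

By (2.1) again, $\bigoplus_j\operatorname{Hom}(M,N[j])$ and $\bigoplus_j\operatorname{Hom}(N,M[j])$ are finite-dimensional. The image of $\Phi$ is generated by an exceptional sequence, so it is admissible [Bon90, Thm. 3.2].

*Its left orthogonal is zero.* Let $M$ lie in the left orthogonal of the image, and let $G$ be a matrix factorization with cokernel $M$. Then $\mathcal H(G,FX)$ is acyclic for all $X\in\operatorname{CM}^L(\Gamma)$. This complex is an exact functor of $X$. Since $E$ is regular, every finitely generated $L$-graded $\Gamma$-module has a finite resolution by objects of $\operatorname{CM}^L(\Gamma)$. Hence $\mathcal H(G,FX)$ is acyclic for every finitely generated $X$.

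We apply this to the shifts of $\bar E=E/R_{>0}E$, on which $y$ acts as zero. For $p\leq n$, the subspaces
$$W_p=\bigoplus_{r\geq0}\bar E_{\leq p+r}\otimes Q_r$$
are subfactorizations of $F(\bar E)=W_n$. The quotient
$$W_p/W_{p-1}=\bigoplus_rQ^!_{p+r}\otimes Q_r$$
is killed by $S_{>0}$. It is a graded strand of the complex (2.4) for $U=\Bbbk$ and $U'=Q^!$. Since $\operatorname{Ext}^\bullet_{Q^!}(\Bbbk,Q^!)=Q^!_n$, it is contractible for $p<n$ and equals $\Bbbk(-n\epsilon)$ for $p=n$.

Fix $\lambda\in L$. For each $j$, the space $\mathcal H^j(G,W_p(\lambda))$ is zero for $p\ll0$, because $G$ is finitely generated and $W_p\subseteq\bar E\otimes Q_{\geq-p}$. It follows that $\mathcal H(G,W_{n-1}(\lambda))$ is acyclic, and therefore so is $\mathcal H(G,\Bbbk(\lambda-n\epsilon))$. As $\lambda$ varies, these complexes compute $\underline{\operatorname{Ext}}^j_A(M,\Bbbk)$ for $j>0$. So $M$ is free, and $\Phi$ induces an equivalence.

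*The singularity is isolated.* Since $\underline{\operatorname{CM}}(A)$ is generated by exceptional objects, every $\mathcal E(M,N)$ is finite-dimensional. Hence $\underline{\operatorname{Ext}}^i_A(M,N)$ is finite-dimensional for all $M,N\in\operatorname{gr}(A)$ and $i>d$.

Let $z$ be a nonempty product of the $z_j$. The localization $N_z$ has no local cohomology, so
$$\operatorname{Ext}^i_{\operatorname{QGr}(A)}(\pi M,\pi N_z)=\big(\underline{\operatorname{Ext}}^i_A(M,N)_z\big)_0=0\qquad\text{for }i>d.$$
The Čech complex on $z_0,\dots,z_d$ is a resolution of $\pi N$ of length $d$ by sums of such objects $\pi N_z$. Therefore $\operatorname{Ext}^i_{\operatorname{QGr}(A)}(\pi M,\pi N)=0$ for $i>2d$. ∎

## 4. Cluster tilting for noncommutative isolated hypersurface singularities

In this section, we apply Theorem 3.3 with $b=0$. The stable category then splits into many copies of a commutative one, and we choose a twist that permutes the copies in long cycles.

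### 4.1. A cyclic system of quadrics

**Example 4.1.** For $n\geq2$, put
$$q_i=\xi_i^2-\xi_{i+1}\xi_n\quad(1\leq i<n),\qquad q_n=\xi_1\xi_n.$$
Consider a common zero of $q_1,\dots,q_{n-1}$. If $\xi_n=0$, then all the $\xi_i$ vanish. Otherwise $\xi_{i+1}/\xi_n=(\xi_i/\xi_n)^2$ for $i<n$, so $(\xi_1/\xi_n)^{2^{n-1}}=1$ and $q_n\neq0$. Thus $q_1,\dots,q_n$ is a regular sequence. In its Clifford algebra $Q$ we have $t_n=x_1x_n+x_nx_1$.

Take $b=0$ and $(u_1,\dots,u_n)=(0,\dots,0,1)$. For any $R$, $a$, and $g\in R_{2a}$, we obtain
$$A=(R\otimes Q)/(x_1x_n+x_nx_1-g).$$
The relations of $E$ are equivalent to $\xi_1\xi_n=1$ and $\xi_{i+1}=\xi_1\xi_i^2$. Writing $s=\xi_1$, we find
$$\xi_i=s^{2^i-1},\qquad E=R[s]/(s^{2^n}-1).$$
This ring is regular because $\operatorname{char}\Bbbk\neq2$.

Let $l$ divide $2^{n-1}$, and let $\zeta$ be a primitive $2l$-th root of unity. The substitution $\xi_i\mapsto\zeta^{2^i-1}\xi_i$ rescales each $q_j$ and fixes $q_n$. Hence
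$$\tau(x_i)=\zeta^{1-2^i}x_i,\qquad\tau|_R=\mathrm{id}$$
defines an admissible automorphism, and $\tau(s)=\zeta s$.

**Proposition 4.2.** *In Example 4.1, let $\Gamma_0=R[y]/(y^2-g)$ with $\deg y=a$. Assume the following.*

1. *$\underline{\operatorname{CM}}(\Gamma_0)$ is nonzero and has a full strong exceptional sequence whose endomorphism algebra has global dimension less than $m$.*
2. *For some $p\geq1$, the functors $(l+a)[-1]$ and $\nu_m^{-p}$ agree on the isomorphism classes of objects of $\underline{\operatorname{CM}}(\Gamma_0)$.*

*Then $A_\tau$ is a noncommutative isolated hypersurface singularity of dimension $n+\dim R-1$ with a graded $m$-cluster tilting module.*

*Proof.* Here $L=\mathbb Z\oplus\mathbb Z/2$. An $L$-graded $\Gamma$-module $X$ is thus a $\mathbb Z$-graded module with an $R$-linear graded involution that anticommutes with $s$ and $y$. The module $X$ is the sum of the eigenspaces $X_\eta$ of $s$, where $\eta^{2^n}=1$. Each $X_\eta$ is a graded $\Gamma_0$-module.

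Let $\iota$ be the automorphism $y\mapsto-y$ of $\Gamma_0$. Giving the involution amounts to identifying $X_{-\eta}$ with $(X_\eta)^\iota$. Choosing one $\eta$ from each pair $\pm\eta$, we get
$$\underline{\operatorname{CM}}^L(\Gamma)\simeq\prod_{\pm\eta}\underline{\operatorname{CM}}(\Gamma_0).\tag{4.1}$$
By (1) and Theorem 3.3, this category is equivalent to $\underline{\operatorname{CM}}(A)$, and $A$ is an isolated singularity.

By Lemma 3.1, we can compute $T=(-)^\tau(1)$ on $\Gamma$-modules. Since $(X^\tau)_\eta=X_{\zeta^{-1}\eta}$, the functor $T$ permutes the factors of (4.1) in cycles of length $l$. Since $\zeta^l=-1$, the functor $T^l$ acts on each factor by $Y\mapsto Y^\iota(l)$. For $Y\in\operatorname{CM}(\Gamma_0)$, there is an exact sequence
$$0\to Y^\iota(-a)\to Y\otimes_R\Gamma_0\to Y\to0,$$
whose first map is $w\mapsto w\otimes y-wy\otimes1$. Its middle term is free. By (2),
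$$T^lY\cong Y(l+a)[-1]\cong\nu_m^{-p}Y.$$

Let $P$ be the sum of the exceptional sequence in (1). By Theorem 2.4, the additive closure $\mathcal U_0$ of the objects $\nu_m^iP$ is $m$-cluster tilting in $\underline{\operatorname{CM}}(\Gamma_0)$.

Choose one factor of (4.1) in each cycle. Let $X$ have the component $\bigoplus_{i=0}^{p-1}\nu_m^iP$ in each chosen factor, and zero components elsewhere. The additive closure of $\{T^iX\mid i\in\mathbb Z\}$ meets the factors of each cycle in $\mathcal U_0,T\mathcal U_0,\dots,T^{l-1}\mathcal U_0$. It is therefore $m$-cluster tilting, and Lemma 2.5 applies. ∎

### 4.2. Quadric hypersurface singularities

The obstruction for quadrics uses the following facts, which build on [SV13, MU22].

**Lemma 4.3** ([CLW26, Lems. 2.16, 3.3, 4.6, and the proof of Thm. 4.12]). *Let $A$ be a noncommutative isolated quadric hypersurface singularity of dimension $d\geq2$. Let $\mathcal I$ be the set of isomorphism classes of indecomposable non-projective Cohen–Macaulay modules generated in degree $0$.*

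1. *The set $\mathcal I$ is finite and is permuted by $\rho=\Omega(-)(1)$. Every indecomposable non-projective object of $\operatorname{CM}(A)$ is a shift of a member of $\mathcal I$.*
2. *For $X,Y\in\mathcal I$ and $i>0$, the space $\underline{\operatorname{Ext}}^i_A(X,Y)$ is nonzero exactly when $Y\cong\rho^iX$.*
3. *The function $X\mapsto\dim X_0$ on $\mathcal I$ is $\rho$-invariant, and $\sum_{X\in\mathcal I}(\dim X_0)^2=2^d$.*

**Theorem 4.4.** *For $d\geq2$ and $m\geq1$, the following are equivalent.*

1. *Some noncommutative isolated quadric hypersurface singularity of dimension $d$ has a graded $m$-cluster tilting module.*
2. *$m$ divides $2^d$.*

*The algebra in (1) can be chosen to depend only on $d$.*

*Proof.* *(1)⇒(2).* We repeat the argument given in [CLW26] for $m=d-1$. Let $M$ be graded $m$-cluster tilting, and put $I=\mathcal I\cap\operatorname{add}(M)$. By Lemma 4.3(2), an element of $\mathcal I$ belongs to $I$ exactly when it belongs to none of $\rho I,\dots,\rho^{m-1}I$. So $\mathcal I$ is the disjoint union of $I,\rho I,\dots,\rho^{m-1}I$. Lemma 4.3(3) now gives
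$$2^d=m\sum_{X\in I}(\dim X_0)^2.$$

*(2)⇒(1).* In Example 4.1, take
$$R=\Bbbk,\qquad g=0,\qquad a=1,\qquad n=d+1,\qquad l=2^d.$$
Then $A=Q/(t_n)$ is a quadric, and $\Gamma_0=\Bbbk[y]/(y^2)$. We have $\underline{\operatorname{CM}}(\Gamma_0)\simeq\mathrm D^{\mathrm b}(\operatorname{mod}\Bbbk)$, with $(1)\cong[1]$ and $\nu=\mathrm{id}$. Hence
$$(l+a)[-1]\cong[2^d]\cong\nu_m^{-2^d/m}$$
for every divisor $m$ of $2^d$. Proposition 4.2 applies to each such $m$, with the same quadric $A_\tau$. ∎

### 4.3. Hypersurface singularities of arbitrary dimension

The cycle length $l$ in Proposition 4.2 is always a power of $2$. To reach other values of $m$, we choose $\Gamma_0$ so that condition (2) becomes a solvable congruence for $l$.

**Theorem 4.5.** *For all $d>m\geq1$, there is a noncommutative isolated hypersurface singularity of dimension $d$ with a graded $m$-cluster tilting module. For $m=d-1$, it has a noncommutative resolution.*

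*Proof.* The last assertion follows from the first by Theorem 2.3. The case $m=1$ is covered by Theorem 4.4.

Suppose that $m=3$, so $d\geq4$. In Example 4.1, take $R=\Bbbk[z]$ with $\deg z=2$, and
$$g=z^3,\qquad a=3,\qquad n=d,\qquad l=8.$$
By [BIY20, Thm. 2.2], $\underline{\operatorname{CM}}(\Gamma_0)$ is the bounded derived category of a quiver of type $A_2$. Formulas (2.1) and (2.2) give $[2]\cong(6)$ and $\nu=(1)$. Thus
$$\nu_3^{-1}\cong(-1)[3]\cong(11)[-1]=(l+a)[-1],$$
and Proposition 4.2 applies.

In the remaining cases, put $r=1$ if $m$ is even and $r=2$ if $m\geq5$ is odd. Then $m_0=m-r$ is odd and positive. Let $o$ be the least positive integer with $2^o\equiv1\pmod{m_0}$, and define
$$l=r2^o,\qquad a=\frac{r(2^o-1)}{m_0},\qquad n=d-r.$$
So $a$ is a positive integer and $l=r+am_0$.

We check that $l$ divides $2^{n-1}$. If $r=1$, then $o\leq m_0$. If $r=2$, then $m_0\geq3$, so $o\leq m_0-1$. In both cases $l$ divides $2^{m_0}$. Moreover, $m_0\leq n-1$ because $m<d$.

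Let $R=\Bbbk[z_1,\dots,z_r,v]$, with $\deg z_i=1$ and $\deg v=a$. If $r=1$, put $h=z_1^{2a}$. If $r=2$, let $h$ be a product of $2a$ pairwise non-proportional linear forms in $z_1,z_2$. Take $g=v^2+h$. Graded Knörrer periodicity ([Knö87], [MU22, Thm. 3.9]) gives
$$\underline{\operatorname{CM}}(\Gamma_0)\simeq\underline{\operatorname{CM}}\big(\Bbbk[z_1,\dots,z_r]/(h)\big).$$
For $r=1$, this is the bounded derived category of a quiver of type $A_{2a-1}$; see [Yam13]. For $r=2$, it has a full strong exceptional sequence whose endomorphism algebra has global dimension at most $2$ [BIY20, Cor. 1.5 and Thm. 2.1(e)]. So condition (1) of Proposition 4.2 holds.

The isolated singularity $\Gamma_0$ has dimension $r+1$ and Gorenstein parameter $r$. Hence $\nu=(-r)[r]$ and $[2]\cong(2a)$. Since $m_0+1$ is even,
$$\nu_m^{-1}\cong(r)[m_0]\cong\big(r+a(m_0+1)\big)[-1]=(l+a)[-1].$$
Thus condition (2) holds with $p=1$. The dimension of $A_\tau$ is $n+r=d$. ∎

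**Remark 4.6.** The automorphism $\tau$ also preserves the grading of $S$ in which the $x_i$ and the variables of $R$ all have degree $1$. With that grading, $S_\tau$ is a quantum polynomial algebra. The weights serve to make $f$ homogeneous.

For example, when $d=6$ and $m=5$, we may take
$$f=x_1x_4+x_4x_1-v^2-z_1^4-z_2^4,$$
where $\deg z_i=1$, $\deg x_i=\deg v=2$, and $\tau$ has order $16$.

## 5. Cluster tilting for a noncommutative isolated cubic hypersurface singularity

In this section, $\Bbbk=\mathbb C$. We apply Section 3 with $n=2$, $q_i=\xi_i^2$, and $a=b=1$. Then
$$Q=\Bbbk_{-1}[x_1,x_2]=\Bbbk\langle x_1,x_2\rangle/(x_1x_2+x_2x_1),\qquad t_i=x_i^2.$$
Take $R=\Bbbk[u_1,u_2,v]$, with variables of degree $1$, and $g=u_1^3+u_2^3+v^3$. Thus $A$ is the algebra displayed in Theorem 1.3, and
$$E=\Bbbk[\xi_1,\xi_2,v],\qquad\Gamma=E[y]/(W),\qquad W=y^2-v^3-\xi_1^6-\xi_2^6.$$
The group $L$ is infinite cyclic with generator $\epsilon$. In units of $\epsilon$, the variables $\xi_1,\xi_2,v,y$ have degrees $1,1,2,3$.

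Write $\mathcal T=\underline{\operatorname{CM}}^L(\Gamma)$, and denote the shift by $j\epsilon$ by $\langle j\rangle$. Using (2.1) and (2.2), we have
$$(1)=\langle2\rangle,\qquad[2]\cong\langle6\rangle,\qquad\nu=\langle-1\rangle[2]\cong\langle5\rangle.\tag{5.1}$$
We use the admissible automorphism
$$\tau\colon(x_1,x_2,u_1,u_2,v)\longmapsto(x_2,-x_1,u_2,u_1,v).$$
It acts on $\Gamma$ by $(\xi_1,\xi_2,v,y)\mapsto(\xi_2,-\xi_1,v,y)$.

### 5.1. Exceptional objects indexed by roots

The surface $Y=\operatorname{Proj}\Gamma$ is a smooth del Pezzo surface of degree one, with $\mathcal O_Y(1)=\mathcal O_Y(-K)$. We recall its classical geometry from [Dol12, Chap. 8].

The lattice $K^\perp\subset\operatorname{Pic}Y$, with the negative $(-,-)$ of the intersection form, is the root lattice $E_8$. For each root $\alpha$, there is a unique $(-1)$-curve $C_\alpha$ of class $\alpha-K$. Hence
$$C_\alpha\cdot C_\beta=1-(\alpha,\beta).$$
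The curve $C_\alpha$ has equations $v=v_\alpha(\xi)$ and $y=y_\alpha(\xi)$, where $v_\alpha$ and $y_\alpha$ are binary forms of degrees $2$ and $3$. Moreover, $v_{-\alpha}=v_\alpha$ and $y_{-\alpha}=-y_\alpha$.

Define
$$X_\alpha=\Gamma/(v-v_\alpha,\,y-y_\alpha)\cong\Bbbk[\xi_1,\xi_2],$$
and regard it as an object of $\mathcal T$. The action of $\tau$ on $Y$ gives an isometry $J$ of $E_8$ with $X_\alpha^\tau\cong X_{J\alpha}$. Since $\tau^2$ fixes $v_\alpha$ and negates $y_\alpha$, we have $J^2=-1$.

**Lemma 5.1.** *Let $\alpha$ and $\beta$ be roots.*

1. *$X_\alpha[1]\cong X_{-\alpha}\langle3\rangle$.*
2. *$\operatorname{End}(X_\alpha)=\Bbbk$.*
3. *If $\operatorname{Hom}(X_\alpha,X_\beta\langle j\rangle)\neq0$, then $2-(\alpha,\beta)\leq j\leq3+(\alpha,\beta)$.*

*Proof.* Modulo $v-v_\alpha$, the equation $W$ becomes $(y-y_\alpha)(y+y_\alpha)$. This gives an exact sequence
$$0\to X_{-\alpha}\langle-3\rangle\to\Gamma/(v-v_\alpha)\to X_\alpha\to0.$$
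The middle term has finite projective dimension, which proves (1).

Put $a_1=v-v_\alpha$ and $a_2=y-y_\alpha$. Write $W=a_1b_1+a_2b_2$, with $\deg b_1=4$ and $\deg b_2=3$. The minimal free resolution of $X_\alpha$ is eventually the periodic complex of the Koszul matrix factorization attached to this expression [Eis80, Sec. 7]. In particular, $X_\alpha\neq0$ in $\mathcal T$.

Mapping this complex to $X_\beta$, we see that $\operatorname{Hom}(X_\alpha,X_\beta\langle j\rangle)$ is a quotient of the space of cocycles
$$\big\{(p_0,p_1)\in\Bbbk[\xi]_j\oplus\Bbbk[\xi]_{j-1}\ \big|\ \bar a_1p_0=\bar b_2p_1,\ \ \bar a_2p_0=-\bar b_1p_1\big\}.$$
Here a bar denotes the image in $X_\beta=\Bbbk[\xi]$. The space is zero for $j<0$ and has dimension at most one for $j=0$. This proves (2), and also the lower bound in (3) when $\alpha=\beta$.

Suppose that $\alpha\neq\beta$. Then $\bar a_1$ and $\bar a_2$ are not both zero. Their greatest common divisor $h$ cuts out the scheme $C_\alpha\cap C_\beta$ on $C_\beta\cong\mathbb P^1$. So $\deg h=1-(\alpha,\beta)$.

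Along $C_\alpha$ we have $\mathrm dW=b_1\,\mathrm da_1+b_2\,\mathrm da_2$, and $\mathrm dW$ vanishes only at the origin. Hence $\bar b_1$ and $\bar b_2$ do not both vanish at any zero of $h$. The cocycle equations say that $h$ divides $\bar b_1p_1$ and $\bar b_2p_1$, so $h$ divides $p_1$.

If $j<2-(\alpha,\beta)$, then $j-1<\deg h$. This forces $p_1=0$, and then $p_0=0$. The lower bound follows. The upper bound follows from it by Serre duality, since (5.1) makes $\operatorname{Hom}(X_\alpha,X_\beta\langle j\rangle)$ dual to $\operatorname{Hom}(X_\beta,X_\alpha\langle5-j\rangle)$. ∎

### 5.2. A cluster tilting subcategory

We now choose a configuration of roots that is stable under $J$.

**Lemma 5.2.** *There are sets of roots $\Delta_i$, for $i\in\mathbb Z$, with $|\Delta_0|=3$, $|\Delta_1|=2$, and $\Delta_{i+2}=J\Delta_i$, such that for $\alpha\in\Delta_i$ and $\beta\in\Delta_{i+s}$,*
$$(\alpha,\beta)\in\begin{cases}\{1,2\},&s\equiv0\pmod 8,\\ \{1\},&s\equiv\pm1\pmod 8,\\ \{0\},&s\equiv\pm2\pmod 8,\\ \{-1,-2\},&s\equiv\pm3,4\pmod 8.\end{cases}$$

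*Proof.* Every isometry of $E_8$ belongs to the Weyl group. If its square is $-1$, then its two eigenspaces are complex conjugate and span $E_8\otimes\mathbb C$. So neither eigenspace lies in a root hyperplane, and the isometry is regular in the sense of Springer. Regular elements for the same eigenvalue are conjugate [Spr74, Thm. 4.2]. Hence it suffices to treat one isometry with square $-1$.

Take an orthonormal basis $e_1,e_1',\dots,e_4,e_4'$. The roots are the sums of two distinct basis vectors with arbitrary signs, together with the vectors $\frac12\sum_k(\pm e_k\pm e_k')$ having an even number of minus signs. The map given by $Je_k=e_k'$ and $Je_k'=-e_k$ preserves this set. Put
$$\Delta_0=\{e_1+e_4,\ e_2+e_4,\ e_3+e_4\},\qquad\Delta_1=\Big\{e_4+e_4',\ \tfrac12\sum_{k=1}^4(e_k+e_k')\Big\},$$
and define the other $\Delta_i$ by $\Delta_{i+2}=J\Delta_i$.

Distinct roots in $\Delta_0$ have product $1$, and so do the two roots in $\Delta_1$. We have $\Delta_0\perp J\Delta_0$ and $\Delta_1\perp J\Delta_1$. Also $(\alpha,\beta)=(J\alpha,\beta)=1$ for $\alpha\in\Delta_0$ and $\beta\in\Delta_1$. This gives the cases $s=0,\pm1,\pm2$. The other cases follow from $\Delta_{i+4}=-\Delta_i$. ∎

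Define
$$P_i=\bigoplus_{\alpha\in\Delta_i}X_\alpha\langle i\rangle\qquad(i\in\mathbb Z).$$
By (5.1), $T=(-)^\tau\langle2\rangle$ and $\nu_3^{-1}=\langle1\rangle[1]$. Lemmas 5.1(1) and 5.2 therefore give
$$TP_i\cong P_{i+2},\qquad\nu_3^{-1}P_i\cong P_{i+4}.\tag{5.2}$$

**Proposition 5.3.** *The additive closure of $\{P_i\mid i\in\mathbb Z\}$ is a $3$-cluster tilting subcategory of $\mathcal T$.*

*Proof.* Let $\alpha\in\Delta_i$ and $\beta\in\Delta_{i+s}$, and suppose that
$$\operatorname{Hom}\big(X_\alpha\langle i\rangle,X_\beta\langle i+s\rangle[t]\big)\neq0.\tag{5.3}$$
Put $j=s+3t$ and $\gamma=(-1)^t\beta\in\Delta_{i+j+t}$. By Lemma 5.1(1), the space in (5.3) is $\operatorname{Hom}(X_\alpha,X_\gamma\langle j\rangle)$. Lemma 5.1(3) gives $0\leq j\leq5$ and a lower bound for $(\alpha,\gamma)$. Lemma 5.2 then restricts $t$ as follows.

| $j=s+3t$ | $0$ | $1$ | $2$ | $3$ | $4$ | $5$ |
|---|---|---|---|---|---|---|
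| lower bound for $(\alpha,\gamma)$ | $2$ | $1$ | $0$ | $0$ | $1$ | $2$ |
| possible values of $-t$ mod $8$ | $0$ | $0,1,2$ | $0,\dots,4$ | $1,\dots,5$ | $3,4,5$ | $5$ |

In particular, (5.3) is impossible for $t=1$ and for $t=2$.

Put $P=P_0\oplus P_1\oplus P_2\oplus P_3$. It has ten indecomposable summands, and between any two of them $|s|\leq3$. The inequality $0\leq s+3t\leq5$ then forces $-1\leq t\leq2$. If $t=-1$, then $j=0$, which the table excludes.

So $t=0$ and $s=j\geq0$. If also $s=0$, then $(\alpha,\beta)=2$, that is, $\alpha=\beta$. Together with Lemma 5.1(2), this shows that the ten summands, ordered by increasing $i$, form a strong exceptional sequence.

We show that this sequence is full. The surface $Y$ avoids the singular points of $\mathbb P(1,1,2,3)$, so $\operatorname{qgr}(\Gamma)\simeq\operatorname{coh}Y$. Since $\Gamma$ has Gorenstein parameter $1$, Orlov's theorem [Orl09, Thm. 16] gives a semiorthogonal decomposition
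$$\mathrm D^{\mathrm b}(\operatorname{coh}Y)=\langle\mathcal O_Y,\mathcal T\rangle.$$
Adding $\mathcal O_Y$ to our sequence produces an exceptional sequence on $Y$ of length $11=\operatorname{rank}K_0(Y)$. By Kuleshov and Orlov [KO95], every exceptional sequence on a complex del Pezzo surface extends to a full one. A sequence of this length is therefore already full. Hence the summands of $P$ generate $\mathcal T$.

The algebra $\Lambda=\operatorname{End}(P)$ has finite global dimension. That dimension is the largest $k$ with $\operatorname{Hom}(\nu P,P[k])\neq0$. By (5.2),
$$\operatorname{Hom}(\nu P,P[3+t])\cong\operatorname{Hom}\big(P,(P_4\oplus\dots\oplus P_7)[t]\big).$$
Here $s\geq1$, so the inequality $s+3t\leq5$ excludes $t\geq2$. The case $t=1$ was excluded above. Thus $\operatorname{gl.dim}\Lambda\leq3$.

Finally, the bound $j\leq5$ and (5.2) give $\operatorname{Hom}(P,\nu_3^{-k}P)=0$ for $k\geq3$. The assertion now follows from Theorem 2.4 and (5.2). ∎

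**Theorem 5.4.** *The algebra $A_\tau$ is a noncommutative isolated cubic hypersurface singularity of dimension $4$. It has a graded $3$-cluster tilting module, and hence a noncommutative resolution.*

*Proof.* The proof of Proposition 5.3 provides a full exceptional sequence in $\mathcal T$. By Theorem 3.3, $A$ is an isolated singularity and $\Phi\colon\mathcal T\to\underline{\operatorname{CM}}(A)$ is an equivalence. By Lemma 3.1, $\Phi$ commutes with $T$.

Proposition 5.3 and (5.2) show that the objects $T^i\Phi(P_0\oplus P_1)$, for $i\in\mathbb Z$, additively generate a $3$-cluster tilting subcategory. Lemma 2.5 and Theorem 2.3 complete the proof. ∎
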